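\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[H\"older continuous densities: a short proof]{A short proof of H\"older
continuity for densities of Brownian motion with bounded path dependent drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\~nos and Kr\"uhner proved that a one-dimensional Brownian motion with bounded,
progressively measurable drift has marginal densities which are H\"older continuous
of every order less than one, with an explicit constant. We give a short,
self-contained proof of their theorem with the same constant. It rests on two
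pathwise relations, one from Tanaka's formula and one from the ordinary chain rule.
No control problem, partial differential equation or iteration is involved.
\end{abstract}

\maketitle

\section{Introduction}

How much of the regularity of the Gaussian density survives when a rough drift is
added to a Brownian motion? The basic case of this question concerns the process
\begin{equation}\label{e:X}
 X(t)=X(0)+\int_0^t\beta(s)\,ds+W(t),\quad t\geq0,
\end{equation}
where $W$ is a one-dimensional Brownian motion and $\beta$ is bounded and
progressively measurable. In general such a process is neither Markovian nor
Malliavin differentiable.

D.\ Ba\~nos and P.\ Kr\"uhner \cite[Theorem 2.1]{BK17} showed that $X(T)$
nevertheless has an $\alpha$-H\"older continuous density for every $\alpha\in(0,1)$,
and they gave an explicit H\"older constant. They express H\"older continuity through
second differences of the distribution function, pose a control problem for these
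differences, and estimate the loss of a suboptimal control by analysing the sign of
the derivative of its value function. Their proof takes as an input the optimal upper
bound for the density, which they had obtained from another control problem in
\cite{BK16}. For Markovian drifts that bound is due to Z.\ Qian and W.\ Zheng
\cite{QZ02}. P.\ Kr\"uhner and S.\ Xu \cite{KX23} later recovered it from Tanaka's
formula, a comparison with doubly reflected Brownian motion, and estimates for the
series expansion of the transition density of the latter. The use of pathwise
comparison in such problems goes back to N.\ Ikeda and S.\ Watanabe \cite{IW77}.

A second line of work treats the drift as a perturbation. A.\ Makhlouf
\cite[Theorem 3.1]{M16} found a representation of Duhamel type for the density of
\eqref{e:X}. This paper and those of S.\ Kusuoka \cite{K17} and of D.\ Taguchi and
A.\ Tanaka \cite{TT20} deduce Gaussian bounds and H\"older continuity from
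representations of the density, the last two for more general equations. In
\cite{TT20}, for example, the Duhamel formula comes from It\^o's formula, the backward
equation and a limit at the terminal time, and the Gaussian bounds involve moments of
a Girsanov density.

The aim of this note is to prove the theorem of \cite{BK17}, including its constant,
directly from textbook facts. We combine the density bound of \cite{BK16} with
Makhlouf's formula. Neither statement is new. The simplification is that each can be
proved in a few lines, and that the constant then follows from the triangle
inequality.

For the density bound we start from Tanaka's formula, as in \cite{KX23}, but we
discard the local time and read the inequality backwards in time, a device familiar
from queueing theory. This bounds $|X(t)-y|$ from below by the maximum of a Brownian
motion with constant drift, so no reflected process or comparison theorem is needed.
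For Makhlouf's formula we switch off the drift at time $s$, which turns $X(T)$ into
$X(s)+W(T)-W(s)$. This is the auxiliary variable of N.\ Fournier and J.\ Printems
\cite{FP10}, see also M.\ Romito \cite{R18}. These authors use it for $s$ close to
$T$ as an approximation of $X(T)$. We differentiate it in $s$ instead, which requires
no stochastic calculus.

Section \ref{s:main} states the theorem and reduces it to an estimate for the
increments of the density. Section \ref{s:pathwise} proves that estimate, using one
elementary fact about the normal density which is recorded in Appendix \ref{s:normal}.

\subsection{Notations}
The standard normal density and distribution function are written $\phi$ and $\Phi$,
and $p_t(x):=\phi(x/\sqrt t)/\sqrt t$ for $t>0$. Primes on $p_t$ are derivatives in
$x$. The norm of $L^q(\R)$ is $\|\cdot\|_q$. We let $\sgn(x)$ be $1$ for $x>0$ and $-1$
for $x\leq 0$. For $h,t>0$ we put
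$$\Delta_hf(x):=f(x+h)-f(x),\qquad
 \omega_t(h):=\min\left\{\frac{\phi(0)}{\sqrt t},\frac{\phi(1)h}{t}\right\}.$$

\section{Main result}\label{s:main}

We fix a filtration $(\F_t)_{t\geq0}$ satisfying the usual conditions, a standard
$(\F_t)$-Brownian motion $W$, a constant $K>0$ and a progressively measurable real
process $\beta$ with $|\beta|\leq K$. The process $X$ is given by \eqref{e:X}, where
$X(0)$ is any $\F_0$-measurable real random variable. We abbreviate
$$m(t):=\frac{\phi(K\sqrt t)}{\sqrt t}+K\Phi(K\sqrt t),\quad t>0.$$

\begin{thm}[Ba\~nos and Kr\"uhner]\label{t:main}
For every $T>0$ and $\alpha\in(0,1)$, the random variable $X(T)$ has a density $\rho$
such that $|\rho(y)-\rho(z)|\leq C^K_\alpha(T)|y-z|^\alpha$ for all $y,z\in\R$, where
\begin{multline*}
 C^K_\alpha(T):=\frac{K^{1+\alpha}}{\sqrt{2\pi e^\alpha}}
 \Bigg(\frac{1}{(TK^2)^{(1+\alpha)/2}}\\
 +4\int_0^{TK^2}\left(\frac{\phi(\sqrt r)}{\sqrt r}+\Phi(\sqrt r)\right)
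 \frac{dr}{(TK^2-r)^{(1+\alpha)/2}}\Bigg).
\end{multline*}
\end{thm}
\begin{proof}
By Proposition \ref{p:increments} below, $X(T)$ has a density $\rho$ with
\begin{equation}\label{e:increments}
 |\Delta_h\rho(y)|\leq\omega_T(h)+4K\int_0^Tm(s)\,\omega_{T-s}(h)\,ds,
 \quad y\in\R,\ h>0.
\end{equation}
As in \cite[Appendix A]{BK17}, we interpolate between the two terms in $\omega_t(h)$.
The inequality $\min\{a,b\}\leq a^{1-\alpha}b^\alpha$ for $a,b>0$ gives
$\omega_t(h)\leq h^\alpha t^{-(1+\alpha)/2}/\sqrt{2\pi e^\alpha}$, and therefore
$$|\Delta_h\rho(y)|\leq\frac{h^\alpha}{\sqrt{2\pi e^\alpha}}
 \left(\frac1{T^{(1+\alpha)/2}}
 +4K\int_0^T\frac{m(s)}{(T-s)^{(1+\alpha)/2}}\,ds\right).$$
After the substitution $r=K^2s$, the right-hand side is $C^K_\alpha(T)h^\alpha$.
\end{proof}

\section{Two pathwise relations}\label{s:pathwise}

The two relations are \eqref{e:tanaka} and \eqref{e:chain} below. The first bounds the
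density and the second represents it. Together they give \eqref{e:increments}.

We use three classical facts. By L\'evy's characterisation
\cite[Theorem IV.3.6]{RY99}, the integral against $W$ of a predictable process with
values $\pm1$ is a Brownian motion. By Tanaka's formula \cite[Theorem VI.1.2]{RY99},
the process $|Z(t)|-\int_0^t\sgn(Z(s))\,dZ(s)$ is non-decreasing for every continuous
semimartingale $Z$. Finally, for $t>0$ and $r\geq0$,
\begin{equation}\label{e:max}
 P\Big(\max_{0\leq s\leq t}(W(s)-Ks)\leq r\Big)
 =\Phi\Big(\frac{Kt+r}{\sqrt t}\Big)-e^{-2Kr}\Phi\Big(\frac{Kt-r}{\sqrt t}\Big),
\end{equation}
see \cite[Part II, Formula 2.1.1.4]{BS02}.

\begin{lem}\label{l:bound}
For every $t>0$ and every Borel function $g:\R\to\R$ we have
$$\E|g(X(t))|\leq m(t)\|g\|_1.$$
\end{lem}
\begin{proof}
Fix $y\in\R$ and consider the Brownian motion $B:=\int_0^\cdot\sgn(X(s)-y)\,dW(s)$.
Apply Tanaka's formula to $X-y$ on $[t-s,t]$ and drop the non-negative term
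$|X(t-s)-y|$. Since $|\beta|\leq K$, almost surely
\begin{equation}\label{e:tanaka}
 |X(t)-y|\geq B(t)-B(t-s)-Ks\quad\text{for all }s\in[0,t].
\end{equation}
The process $s\mapsto B(t)-B(t-s)$ has the law of a Brownian motion on $[0,t]$.
Maximising over $s$ therefore gives $P(|X(t)-y|\leq r)\leq G(r)$, where $G(r)$ is the
right-hand side of \eqref{e:max}.

The function $G$ does not depend on $y$, and $G(0)=0$, $G'(0)=2m(t)$. Cutting an
interval $I$ of length $\ell$ into $n$ equal parts, we find
$$P(X(t)\in I)\leq nG\Big(\frac{\ell}{2n}\Big)\longrightarrow m(t)\ell
 \quad\text{as }n\to\infty.$$
So the law of $X(t)$ is at most $m(t)$ times Lebesgue measure, which is the claim.
\end{proof}

The next lemma is Makhlouf's formula.

\begin{lem}\label{l:formula}
For every $T>0$, a density of $X(T)$ is given by
\begin{equation}\label{e:formula}
 \rho(y):=\E\big[p_T(y-X(0))\big]
 -\int_0^T\E\big[\beta(s)\,p_{T-s}'(y-X(s))\big]\,ds,
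\end{equation}
where the integral converges absolutely for every $y\in\R$.
\end{lem}
\begin{proof}
Absolute convergence follows from Lemma \ref{l:bound}, because
$m(s)\leq s^{-1/2}+K$ and $\|p'_{T-s}\|_1=2\phi(0)(T-s)^{-1/2}$.

For $s\in[0,T]$ put
$$Y(s):=X(s)+W(T)-W(s)=X(0)+W(T)+\int_0^s\beta(r)\,dr.$$
The second expression shows that $Y$ has Lipschitz paths with derivative $\beta$
almost everywhere. Let $f$ be continuously differentiable with compact support. As
$Y(T)=X(T)$, the ordinary chain rule gives
\begin{equation}\label{e:chain}
 f(X(T))=f(Y(0))+\int_0^T\beta(s)f'(Y(s))\,ds.
\end{equation}
The first expression for $Y$ shows that, for $s<T$, the conditional density of $Y(s)$
given $\F_s$ is $p_{T-s}(\cdot-X(s))$. Thus $Y(0)$ has density
$\E[p_T(\cdot-X(0))]$, and an integration by parts gives
$$\E\big[\beta(s)f'(Y(s))\,\big|\,\F_s\big]
 =-\beta(s)\int_\R f(y)\,p'_{T-s}(y-X(s))\,dy.$$
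Now take expectations in \eqref{e:chain}. Since $\beta$ and $f$ are bounded and
$\int_0^T\|p'_{T-s}\|_1\,ds<\infty$, Fubini's theorem shows that $\rho$ is integrable
and that $\E[f(X(T))]=\int_\R f(y)\rho(y)\,dy$. As $f$ was arbitrary, $\rho$ is a
density of $X(T)$.
\end{proof}

\begin{prop}\label{p:increments}
The density $\rho$ in \eqref{e:formula} satisfies \eqref{e:increments}.
\end{prop}
\begin{proof}
Apply $\Delta_h$ to \eqref{e:formula}. By $|\beta|\leq K$ and Lemma \ref{l:bound},
$$|\Delta_h\rho(y)|\leq\|\Delta_hp_T\|_\infty
 +K\int_0^Tm(s)\,\|\Delta_hp'_{T-s}\|_1\,ds.$$
By Lemma \ref{l:normal}, the two norms are at most $\omega_T(h)$ and
$4\omega_{T-s}(h)$, respectively.
\end{proof}

\appendix
\section{Normal estimates}\label{s:normal}

\begin{lem}\label{l:normal}
For $h,t>0$ we have $\|\Delta_hp_t\|_\infty\leq\omega_t(h)$ and
$\|\Delta_hp_t'\|_1\leq4\omega_t(h)$.
\end{lem}
\begin{proof}
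Put $a:=\phi(0)/\sqrt t$ and $b:=\phi(1)/t$, so that $\omega_t(h)=\min\{a,bh\}$. Along
the real line, $p_t$ rises from $0$ to $a$ and falls back to $0$. Its derivative, whose
extrema lie at $\pm\sqrt t$, rises from $0$ to $b$, falls to $-b$ and rises back to
$0$. In particular $0\leq p_t\leq a$ and $|p_t'|\leq b$, which gives the first
inequality. The total variations of the two functions are $\|p_t'\|_1=2a$ and
$\|p_t''\|_1=4b$. Hence
\[
 \|\Delta_hp_t'\|_1\leq\min\{2\|p_t'\|_1,\,h\|p_t''\|_1\}=4\omega_t(h).\qedhere
\]
\end{proof}

\end{document}
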